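\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem*{Cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Exa}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\diag}{diag}
\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tD}{\tilde D}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}

\title[Entire DPW potentials with prescribed poles]{Entire DPW potentials with prescribed poles for compact minimal surfaces in $S^3$}
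\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every compact oriented minimal surface in $S^3$ of genus $g\geq2$ is generated by a DPW potential which is holomorphic in the spectral parameter $\zeta$ on all of $\C^*$ and whose poles are prescribed and bounded in terms of $g$ alone. Any $10g$ distinct points are the poles of a Fuchsian potential with residue eigenvalues $\pm\frac12$, and at least $3g+3$ points are needed if they are in general position. Alternatively, one pole of order at most $12g-2$ suffices. Near $\zeta=0$ we obtain potentials in Heller's normal form with at most $4g-2$ poles, with sharp degrees for points in general position. In genus $2$, four Weierstrass points suffice near $\zeta=0$, while Heller's six-point gauge never extends to $\zeta=1$.
\end{abstract}

\maketitle

\section{Introduction}

A minimal surface $f\colon M\to S^3$ is encoded in its associated family $\nabla^\zeta$, $\zeta\in\C^*$, of flat $\SL(2,\C)$-connections \cite{Po,Hi}. The method of Dorfmeister, Pedit and Wu \cite{DPW} replaces this family by a gauge equivalent family of meromorphic connections $d+\xi(\zeta)$, from which an Iwasawa decomposition recovers the surface. On a compact surface of genus $g\geq2$ the potential $\xi$ must have poles. To search for all minimal surfaces in this way, one needs to know beforehand where the poles lie and what their orders are. Only then does $\xi(\zeta)$ range over a known finite dimensional space.

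Heller \cite[Theorem 1]{He1} solved this problem in genus $2$ for $\zeta$ in a small disc around $0$. He assumes that $f$ is homotopic to an embedding and that the holomorphic bundle at $\zeta=0$ is stable. His connections live on $S^{-1}\oplus S$, where $S$ is the spin bundle, and have poles of order at most $2$ at the six Weierstrass points. He names the control of the poles as a main problem in higher genus. (We quote the arXiv version of \cite{He1}; the hypotheses of the journal version may be weaker.) For Lawson surfaces and other highly symmetric surfaces, potentials on a punctured sphere were found in \cite{He2,HHT,Ma,HH}. Dorfmeister and Wang \cite{DW} proved that the conformal Gauss maps of compact Willmore surfaces have meromorphic potentials defined on the surface, in a statement which does not bound the poles.

We solve the problem for every genus $g\geq2$ and for all $\zeta\in\C^*$, with no assumption on symmetry, spin structure or stability. Heller's normal form can be achieved on the whole $\zeta$-plane by a gauge whose two columns have their poles in any two given divisors of degree $5g$ (Theorem \ref{main}). Any $10g$ distinct points are the poles of a Fuchsian potential, and any single point is the only pole of a potential with pole order at most $12g-2$ (Theorem \ref{fuchs}). These bounds do not depend on the area or on the conformal type.

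Near $\zeta=0$ we obtain sharp degrees. Divisors in general position of degrees $1+c$ and $3g-3$ suffice for the two columns, and neither degree can be lowered (Theorem \ref{local}). Here $c\leq g$ is the corank of a bilinear form defined by the Hopf field. In genus $2$ we need only four of the Weierstrass points. The global problem is really different from the local one: for no surface does Heller's six-point gauge extend to $\zeta=1$ (Proposition \ref{sym}). The linear growth in $g$ of our global bounds is optimal, but we do not determine the best constant. For Fuchsian potentials with residue eigenvalues $\pm\frac12$ at general points, the least number of poles lies between $3g+3$ and $10g$.

Section \ref{sec:family} recalls the associated family and regards its holomorphic structures as one bundle over $M\times\C$. In Section \ref{sec:dpw} we derive the global theorems from the existence of a section without zeros in a Hecke modification of this bundle. That section is constructed in Section \ref{sec:section}. Hecke modifications at fixed points are a classical way to parametrize bundles, see \cite{ER}, and the triviality of a family of bundles away from a point, locally on the parameter space, is treated in \cite{DS}. We need a statement that is both global in the parameter and effective. To remove the zeros we use the classical argument that the holomorphic functions on a Stein curve form a ring of stable rank one, see \cite{Br}. Section \ref{sec:number} contains the local theorem, whose existence part follows Heller's implicit function argument, and the lower bounds.

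\section{Minimal surfaces in $S^3$ and their holomorphic structures}\label{sec:family}

Throughout, $f\colon M\to S^3$ is a conformal minimal immersion of a compact Riemann surface of genus $g\geq2$ with canonical bundle $K$. For an effective divisor $D$ we write $s_D$ for the canonical section of $\cO(D)$. A divisor or line bundle is \emph{general} if it lies outside a suitable proper algebraic subset.

\subsection{The associated family}
We use the description in \cite{Hi} and \cite[Section 2]{He1}. The immersion determines a spin bundle $S$, $S^2=K$, and on the smooth hermitian bundle $V=S^{-1}\oplus S$ the connections
\begin{equation}\label{family}
\nabla^\zeta=\nabla+\zeta^{-1}\Phi-\zeta\Phi^*,\qquad
\nabla=\mat{\nabla^{spin^*}&-\frac i2Q^*\\-\frac i2Q&\nabla^{spin}}.
\end{equation}
Here $0\neq Q\in H^0(K^2)$ is the Hopf field, $\Phi=1\in H^0(K\Hom(S,S^{-1}))$, and $\Phi^*$ is given by the area form. The $\nabla^\zeta$ are flat $\SL(2,\C)$-connections. They are unitary for $|\zeta|=1$ and trivial for $\zeta=\pm1$, and $f$ is the gauge between these two trivial connections.

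The operator $\dbar^\zeta=\nabla''-\zeta\Phi^*$ is defined for all $\zeta\in\C$. The holomorphic bundles $V_\zeta=(V,\dbar^\zeta)$ form a holomorphic bundle
\[
\cV\longrightarrow X=M\times\C,\qquad \Lambda^2\cV=\cO.
\]
We pull back line bundles and divisors from $M$ to $X$ without changing notation. The bundle $V_0$ is an extension
\begin{equation}\label{ext}
0\to S^{-1}\to V_0\to S\to0 .
\end{equation}
The inclusion is a section $\iota\in H^0(V_0\otimes S)$, and the projection is $v\mapsto\iota\wedge v$.

\begin{Lem}\label{degrees}
Every line subbundle of every $V_\zeta$ has degree at most $g-1$. The set $T$ of all $\zeta$ for which $V_\zeta$ is not semistable is closed and discrete in $\C$.
\end{Lem}
\begin{proof}
Let $N\subset V_\zeta$ have positive degree. If $\zeta\neq0$, then $N$ is not parallel, so $\nabla^\zeta$ induces a nonzero holomorphic map $N\to N^{-1}K$. If $\zeta=0$, then $N$ maps nontrivially to $S$. In both cases $\deg N\leq g-1$.

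By semicontinuity, the pairs $(N,\zeta)\in\Pic^1(M)\times\C$ with $H^0(V_\zeta\otimes N^{-1})\neq0$ form an analytic set. Its image $T$ under the proper projection to $\C$ is analytic, and $1\notin T$.
\end{proof}

We need two standard facts about families. The first follows from Grauert's direct image theorem \cite{GR2}, Cartan's Theorem B and the Leray spectral sequence.

\begin{Lem}\label{direct}
Let $U$ be a disc or $\C$, and let $\mathcal E\to M\times U$ be a holomorphic vector bundle with $H^1(M,E_\zeta)=0$ for all $\zeta\in U$. Then $H^1(M\times U,\mathcal E)=0$. The spaces $H^0(M,E_\zeta)$ form a trivial holomorphic bundle over $U$, whose holomorphic sections are those of $\mathcal E$.
\end{Lem}

\begin{Lem}\label{avoid}
Let $\Sigma\subset\C$ be closed and discrete, and let $Y$ be an analytic subset of $(\C\setminus\Sigma)\times\C^m$ whose fibres over $\C\setminus\Sigma$ have codimension at least $2$. Then there is an entire map $\C\to\C^m$ with arbitrarily prescribed finite jets at the points of $\Sigma$ whose graph misses $Y$.
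\end{Lem}
\begin{proof}
Choose an entire map $e$ with the given jets. Choose an entire function $\eta$ vanishing exactly on $\Sigma$, to such orders that $e+\eta w$ has the same jets for all $w\in\C^m$. The graph of $e+\eta w$ meets $Y$ only if $w$ is in the image of $Y$ under $(\zeta,y)\mapsto(y-e(\zeta))/\eta(\zeta)$. This image has measure zero because $\dim Y\leq m-1$.
\end{proof}

\subsection{Potentials}\label{potentials}
Let $b$ be a holomorphic frame of $\cV$ of determinant $1$ over $M'\times\C$, where $M\setminus M'$ is finite. We allow $b$ to be defined only up to sign. Define $\xi$ by $\nabla^\zeta b=b\,\xi(\zeta)$. By flatness, $\xi(\zeta)$ is a holomorphic $\mathfrak{sl}(2,\C)$-valued $1$-form on $M'$. Moreover, $\zeta\xi(\zeta)$ is entire in $\zeta$, and its value at $0$ is the nilpotent field $\Phi$ in the frame $b(0)$. We call $\xi$ an \emph{entire potential} of $f$.

Such a potential generates $f$ by the DPW method. Indeed, let $\mathcal F(\zeta)$ be the $\nabla^\zeta$-parallel frame on the universal covering with a fixed special unitary initial value. Let $k$ be the special unitary frame for which $k^{-1}b(0)$ is upper triangular with positive diagonal. Then $\Psi=\mathcal F^{-1}b$ solves $d\Psi=\Psi\xi$, and $\Psi=(\mathcal F^{-1}k)(k^{-1}b)$ is its Iwasawa decomposition on the unit circle. The quotient of the unitary factors at $\zeta=1$ and $\zeta=-1$ is $\mathcal F(1)^{-1}\mathcal F(-1)$, which is $f$ up to an isometry.

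\section{DPW: potentials on the whole spectral plane}\label{sec:dpw}

We first describe Heller's normal form for arbitrary polar divisors.

\begin{Def}
Let $D,\tD$ be effective divisors on $M$ and let $U\subset\C$ be a domain containing $0$. A \emph{gauge of type $(D,\tD)$ over $U$} is a family of meromorphic maps
\[
B=(\psi_1/s_D,\ \psi_2/s_{\tD})\colon S^{-1}\oplus S\to V_\zeta,
\]
where $\psi_1$ and $\psi_2$ are holomorphic sections of $\cV\otimes S(D)$ and $\cV\otimes S^{-1}(\tD)$ over $M\times U$ with
\[
\psi_1\wedge\psi_2=s_Ds_{\tD},\qquad\psi_1(0)=s_D\,\iota .
\]
\end{Def}
The two equations say that $\det B=1$ and $B(0)=\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$.

\begin{Lem}\label{form}
For a gauge $B$ of type $(D,\tD)$ over $U$, the $\hat\nabla^\zeta=B^{-1}\circ\nabla^\zeta\circ B$, $\zeta\in U\setminus\{0\}$, are a holomorphic family of meromorphic connections on the holomorphic direct sum $S^{-1}\oplus S$. Their poles are bounded by $D+\tD$ on the diagonal, by $2D$ in the lower left entry and by $2\tD$ in the upper right entry. At $\zeta=0$,
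\begin{equation}\label{expansion}
\hat\nabla^\zeta=\mat{\nabla_0^*&\zeta^{-1}+\phi\\-\frac i2Q&\nabla_0}+O(\zeta)
\end{equation}
with a meromorphic connection $\nabla_0$ on $S$ and a meromorphic function $\phi$.
\end{Lem}
\begin{proof}
In local holomorphic trivializations of the line bundles, the connection form is trace free with entries
\[
\xi_{11}=\frac{\nabla^\zeta\psi_1\wedge\psi_2}{s_Ds_{\tD}}-\frac{ds_D}{s_D},\qquad
\xi_{21}=\frac{\psi_1\wedge\nabla^\zeta\psi_1}{s_D^2},\qquad
\xi_{12}=\frac{\nabla^\zeta\psi_2\wedge\psi_2}{s_{\tD}^2}.
\]
The numerators are holomorphic, which gives the pole bounds. Write $B=B_0+\zeta B_1+\cdots$. As $B_0$ commutes with $\Phi$,
\[
\hat\nabla^\zeta=\zeta^{-1}\Phi+B_0^{-1}\circ\nabla\circ B_0+B_0^{-1}\Phi B_1-B_0^{-1}B_1\Phi+O(\zeta).
\]
The lower left entry of the second term is $-\frac i2Q$, and those of the third and fourth terms vanish.
\end{proof}

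The following proposition is the main step. It is proved in Section \ref{sec:section}.

\begin{Pro}\label{key}
Let $F$ be an effective divisor of degree $5g-1$ and $A$ a line bundle of degree $4g$ on $M$. There are a locally free subsheaf $\cW\subset\cV$ of rank $2$ with $\Lambda^2\cW=\cO(-F)\subset\Lambda^2\cV$, and a holomorphic section $\psi$ of the bundle $\cW\otimes A\to X$ without zeros.

If $A=S^{-1}(F)$, one can also achieve that $\iota$ is a section of $W_0\otimes S$, where $W_0=\cW|_{M\times\{0\}}$, and that $\iota\wedge\psi(0)=s_F$.
\end{Pro}

Given $\psi$, finding the other column is a linear problem.

\begin{Lem}\label{complete}
Let $A_1,A_2$ be line bundles on $M$ with $\deg A_2=4g$ and $H^1(M,A_1A_2^{-1})=0$. Let $G$ be an effective divisor with $\cO(G)=A_1A_2$. Then there are $\psi_j\in H^0(X,\cV\otimes A_j)$ with $\psi_1\wedge\psi_2=s_G$.
\end{Lem}
\begin{proof}
By Riemann--Roch, $\deg A_1\geq5g-1$. So we can choose an effective divisor $F\leq G$ of degree $5g-1$. Take $\cW$ and $\psi_2=\psi$ from Proposition \ref{key} with $A=A_2$. Multiplication by $\psi_2$ and the map $v\mapsto v\wedge\psi_2/s_F$ give an exact sequence
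\begin{equation}\label{seq}
0\to A_1A_2^{-1}\to\cW\otimes A_1\to\cO(G-F)\to0
\end{equation}
on $X$. By Lemma \ref{direct}, $H^1(X,A_1A_2^{-1})=0$. Hence $s_{G-F}$ has a preimage $\psi_1$.
\end{proof}

\begin{The}\label{main}
Let $f\colon M\to S^3$ be a compact oriented immersed minimal surface of genus $g\geq2$. Let $D,\tD$ be effective divisors with
\[
\deg\tD=5g-1,\qquad H^0(\cO(\tD-D))=0 .
\]
Then there is a gauge of type $(D,\tD)$ over the whole plane $\C$. It transforms $\nabla^\zeta$, for all $\zeta\in\C^*$, into meromorphic connections on $S^{-1}\oplus S$ with the poles and the expansion stated in Lemma \ref{form}.

The condition on $D$ holds for every $D$ of degree at least $5g$ and for general $D$ of degree $4g$. In particular, a single pole of order at most $10g$ at any given point suffices.
\end{The}
\begin{proof}
Put $A_1=S(D)$, $A_2=S^{-1}(\tD)$ and $G=D+\tD$. Then $A_1A_2^{-1}=K(D-\tD)$ has vanishing $H^1$ by Serre duality. Follow the proof of Lemma \ref{complete} with $F=\tD$, using the second part of Proposition \ref{key}. Both $\psi_1(0)$ and $s_D\iota$ are sections of $W_0\otimes A_1$ with image $s_D$ in \eqref{seq}. So $\psi_1(0)-s_D\iota=\beta\psi_2(0)$ for some $\beta\in H^0(M,A_1A_2^{-1})$. Replacing $\psi_1$ by $\psi_1-\beta\psi_2$ gives the gauge.

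Line bundles of negative degree and general line bundles of degree $g-1$ have no sections, which proves the assertion about $D$. For one pole at $p$ take $D=5g\,p$ and $\tD=(5g-1)p$.
\end{proof}

A gauge of type $(D,\tD)$ is also of type $(D',\tD')$ for all $D'\geq D$ and $\tD'\geq\tD$. So the theorem covers any two effective divisors of degree at least $5g$. Next we turn to matrix valued potentials.

\begin{The}\label{fuchs}
Let $f\colon M\to S^3$ be a compact oriented immersed minimal surface of genus $g\geq2$.
\begin{enumerate}
\item Let $n\geq10g$ be even and let $p_1,\dots,p_n\in M$ be distinct. Then $f$ has an entire potential $\xi$ which has simple poles at $p_1,\dots,p_n$ and no other poles. For every $\zeta\in\C^*$ each residue has eigenvalues $\pm\frac12$, and the local monodromy is $-1$.
\item Suppose that the $p_j$ are the zeros and poles of a meromorphic $1$-form $\omega$, all of them simple. Then one can achieve
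\[
\xi=\zeta^{-1}\mat{0&\omega\\0&0}+\mat{*&*\\-\frac i2Q/\omega&*}+O(\zeta).
\]
\item For every $p\in M$, the surface has an entire potential whose only pole is at $p$ and has order at most $12g-2$.
\end{enumerate}
\end{The}
\begin{proof}
A nonzero holomorphic $1$-form has only $2g-2$ zeros. So among more than $2g-2$ distinct points one can successively pick $g$ points at which no such form vanishes simultaneously. Every effective divisor $E$ containing these $g$ points satisfies $H^1(\cO(E))=0$.

(1) Let $G=\sum p_j$. Choose an effective $E\leq G$ of degree $n/2-4g\geq g$ with $H^1(\cO(E))=0$. Let $A_1$ be a square root of $\cO(G)$ and put $A_2=A_1(-E)$. Lemma \ref{complete} gives $\psi_1,\psi_2$ with $\psi_1\wedge\psi_2=s_{G-E}$. Then
\begin{equation}\label{frame}
b=(\psi_1,\ s_E\psi_2)/\sqrt{s_G}
\end{equation}
is a frame of determinant $1$ off $G$, defined up to sign. Let $\xi$ be its potential.

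Fix $\zeta\neq0$ and a coordinate $z$ centred at $p_j$. In a local parallel frame, $b$ has the matrix $z^{-1/2}C(z)$, where $C$ is holomorphic and $\det C=z$. So the local monodromy is $-1$, and $\xi=C^{-1}dC-\frac{dz}{2z}$. Write $C=C_1\diag(1,z)C_2$ with $C_1,C_2$ holomorphic and invertible. Then $C^{-1}dC$ has a simple pole, and its residue is conjugate to a triangular matrix with diagonal $(0,1)$.

(2) Let $D$ be the polar divisor of $\omega$. Since $n\geq10g$, the form has at least $6g-1$ zeros. Write its zero divisor as $\tD+E$ with $\deg\tD=5g-1$ and $H^1(\cO(E))=0$. Then $\cO(\tD-D)=K(-E)$ has no sections, and Theorem \ref{main} provides a gauge $B$. Let $b$ be the image under $B$ of the frame $(\omega^{-1/2},\omega^{1/2})$ of $S^{-1}\oplus S$. Under the identification $s_{\tD}s_E=\omega s_D$ this is the frame \eqref{frame}, with $\sqrt{s_G}=\omega^{1/2}s_D$. So the conclusions of (1) hold, and the expansion follows from \eqref{expansion}.

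(3) Apply Lemma \ref{complete} to $A_1=\cO((6g-1)p)$, $A_2=\cO(4g\,p)$ and $G=(10g-1)p$. Take $b=(\psi_1/s_p^{6g-1},\psi_2/s_p^{4g})$. The formulas in the proof of Lemma \ref{form} bound the pole order by $2(6g-1)$.
\end{proof}

\begin{Rem}
Once $10g$ points on $M$ are fixed, every conformal minimal immersion of $M$ comes from an entire curve $\zeta\xi(\zeta)$ in the same vector space $\mathfrak{sl}(2,\C)\otimes H^0(K(G))$, of dimension $33g-3$. Our construction does not control the growth of this curve.
\end{Rem}

\begin{Rem}
At least one pole is needed, because $V_\zeta$ is stable for generic $\zeta$ \cite[Theorem 4]{He1} and hence not trivial. Moreover, every gauge of type $(D,\tD)$ has $\deg\tD\geq g-1$, since its second column is a nonzero map $S(-\tD)\to V_\zeta$ also for $\zeta\notin T$.
\end{Rem}

\begin{Rem}
The construction of the gauges uses only the shape \eqref{family}, flatness, and the semistability of one $V_\zeta$. It therefore applies equally to compact CMC surfaces of genus $g\geq2$ in $S^3$ and $\R^3$.
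\end{Rem}

\begin{Exa}
Let $g=2$, with Weierstrass points $Q_1,\dots,Q_6$. The divisor $2(Q_1+\dots+Q_6)$ has degree $12\geq5g$ and can serve for both columns. Thus poles of order at most $4$ at the Weierstrass points give Heller's normal form for all $\zeta\in\C^*$.
\end{Exa}

\section{A section without zeros}\label{sec:section}

We prove Proposition \ref{key}. We call $A=S^{-1}(F)$ the \emph{normalized case}. The section will have the form $\psi=v+ru$, where $u$ and $v$ have no common zeros and are proportional only along a Stein curve.

\subsection{An auxiliary line bundle}
For $L\in\Pic^{2g}(M)$ put
\[
P=LA(-F),\qquad R=AL^{-1}.
\]
Then $\deg P=g+1$ and $\deg R=2g$, and $RP^{-1}=L^{-2}(F)$ has degree $g-1$. In the normalized case $L=SP$.

\begin{Lem}\label{chooseL}
One can choose $L$ such that:
\begin{enumerate}
\item for every $\zeta$, the bundle $V_\zeta\otimes L$ is globally generated and has vanishing $H^1$;
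\item $P$ is globally generated and $h^0(P)=2$;
\item $H^1(M,RP^{-1})=0$;
\item for $\zeta\notin T$, the sections of $V_\zeta\otimes L$ which vanish on some effective divisor of degree $2$ form a set of codimension at least $2$.
\end{enumerate}
\end{Lem}
\begin{proof}
We show that each condition excludes at most countably many proper subvarieties of $\Pic^{2g}(M)$. This is clear for (3). For (1) and (2), note that the bundles $\cO(E-x)$, with $x\in M$ and $E$ effective of a fixed degree at most $g-2$, form a variety of dimension less than $g$.

By Serre duality, (2) holds if $KP^{-1}(x)$ has no sections for any $x$. This bundle has degree $g-2$, so (2) holds for general $L$. Similarly, (1) holds if
\[
H^0(V_\zeta\otimes KL^{-1}(x))=0\qquad\text{for all }x\in M .
\]
As $\deg KL^{-1}(x)=-1$, this is automatic for $\zeta\notin T$. For $\zeta\in T$, the bundle $V_\zeta$ is an extension of $N^{-1}$ by $N$ with $0<\deg N\leq g-1$. It then suffices that $NKL^{-1}(x)$, of degree at most $g-2$, has no sections for any $x$. This holds for general $L$, and $T$ is countable.

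For (4) we require $L^2K^{-2}\not\cong H^2$ if $M$ is hyperelliptic with hyperelliptic line bundle $H$. For an effective divisor $E$ of degree $2$, the sections vanishing on $E$ have codimension $4-\delta(E)$, where
\[
\delta(E)=h^0(V_\zeta\otimes KL^{-1}(E)),\qquad\deg KL^{-1}(E)=0.
\]
So it suffices to show that $\{E:\delta(E)=j\}$ has dimension at most $2-j$ for all $j$. If $V_\zeta$ is stable, then $\delta=0$. Otherwise $V_\zeta$ is an extension of $N^{-1}$ by $N$ with $\deg N=0$. Then $\delta(E)$ is at most the number of signs for which $\cO(E)\cong LK^{-1}N^{\pm1}$. Hence $\delta\leq2$, and $\delta$ vanishes outside two linear systems of dimension at most $1$. If $\delta(E)=2$, then $N^2=\cO$ and $\cO(2E)\cong L^2K^{-2}$. By our requirement, the linear system of $E$ is then a point.
\end{proof}

\subsection{A section with isolated zeros}
Fix $L$ as in Lemma \ref{chooseL}.

\begin{Lem}\label{first}
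There is $u\in H^0(X,\cV\otimes L)$ with the following properties.
\begin{enumerate}
\item Its zero set $Z$ misses $F\times\C$ and lies over a closed discrete subset of $\C$.
\item For $\zeta\neq0$, the section $u(\zeta)$ has at most one zero, counted with multiplicity.
\item In the normalized case $u(0)=\rho\iota$, where $\rho\in H^0(P)$ has only simple zeros, and the differential of $u$ is invertible at the points of $Z$ over $\zeta=0$. In the other cases $u(0)$ has no zeros.
\end{enumerate}
\end{Lem}
\begin{proof}
By Lemma \ref{direct}, sections of $\cV\otimes L$ are entire maps $\C\to\C^m$, where $\C^m\cong H^0(V_\zeta\otimes L)$. We apply Lemma \ref{avoid} with $\Sigma=T\cup\{0\}$.

A general section of a globally generated bundle of rank $2$ on $M$ has no zeros. We prescribe such a value at each point of $\Sigma$, except at $0$ in the normalized case. There we choose $\rho$ with simple zeros outside $F$, which is possible by Bertini's theorem, and take any $u^0\in H^0(X,\cV\otimes L)$ with $u^0(0)=\rho\iota$. At a zero $x$ of $\rho$, the derivative of $u^0$ along $M$ spans the line determined by $\iota(x)$. By global generation we can choose $w\in H^0(X,\cV\otimes L)$ such that the $\zeta$-derivative of $u^0+\zeta w$ lies outside this line at each such $(x,0)$. We prescribe the $1$-jet of $u^0+\zeta w$ at $\zeta=0$.

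Over $\C\setminus\Sigma$ let $Y$ consist of the sections which vanish at a point of $F$ or on an effective divisor of degree $2$. This set is analytic because the symmetric square of $M$ is compact. Its fibres have codimension at least $2$ by Lemma \ref{chooseL}. Lemma \ref{avoid} now gives $u$ with (2), (3) and no zeros on $F\times\C$.

By (3) and the compactness of $M$, the section $u(\zeta)$ has no zeros for small $\zeta\neq0$. So the image of $Z$ in $\C$ is a proper analytic subset.
\end{proof}

Define $\cW\subset\cV$ as the sheaf of all $v$ for which $u\wedge v$ is divisible by $s_F$. Near a point of $F\times\C$ we trivialize $L$ and complete $u$ to a frame $(u,e)$ of $\cV$. Then $(u,s_Fe)$ is a frame of $\cW$. Elsewhere $\cW=\cV$. Thus $\cW$ is locally free with $\Lambda^2\cW=\cO(-F)$, and $u$ is a section of $\cW\otimes L$ with the same zeros as before. In the normalized case $\iota=u(0)/\rho$ near $F$, so $\iota$ is a section of $W_0\otimes S$.

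Let $\cI$ be the ideal sheaf generated by the components of $u$. As the zeros of $u$ are isolated, its Koszul complex is an exact sequence
\begin{equation}\label{koszul}
0\to R\xrightarrow{\ u\ }\cW\otimes A\xrightarrow{\ v\,\mapsto\,u\wedge v/s_F\ }P\otimes\cI\to0 .
\end{equation}

\begin{Lem}\label{second}
There is $v\in H^0(X,\cW\otimes A)$ without zeros on $Z$ such that $q=u\wedge v/s_F$ satisfies $0\neq q(\zeta)\in H^0(M,P)$ for all $\zeta\in\C$. In the normalized case $\iota\wedge v(0)=s_F$.
\end{Lem}
\begin{proof}
We first construct an entire map $q\colon\C\to H^0(M,P)\setminus\{0\}$ such that
\begin{equation}\label{generator}
q\in\cI\setminus\mathfrak m\cI\qquad\text{at each point of }Z,
\end{equation}
where $\mathfrak m$ is the maximal ideal and $P$ is trivialized locally.

Let $(x,\zeta_0)\in Z$ with $\zeta_0\neq0$, and put $t=\zeta-\zeta_0$. The point $x$ is the only zero of $u(\zeta_0)$, and it is simple. Hence, in a local coordinate $z$, we have $\cI=(z-\gamma(t),t^k)$ for a holomorphic function $\gamma$ and some $k\geq1$. Choose a basis $\alpha,\beta$ of $H^0(M,P)$ with $\beta(x)\neq0$. We prescribe the $k$-jet of $q$ at $\zeta_0$ to be that of
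\[
\alpha-\frac{\alpha}{\beta}(\gamma(t))\,\beta+t^k\beta .
\]
Then $q(\zeta_0)\neq0$, and $q$ vanishes to order exactly $k$ on the curve $z=\gamma(t)$. Elements of $\mathfrak m\cI$ vanish there to order at least $k+1$, so \eqref{generator} holds.

In the normalized case we also prescribe $q(0)=\rho$. At the points of $Z$ over $0$ we have $\cI=\mathfrak m$, and \eqref{generator} holds because the zeros of $\rho$ are simple. As $h^0(P)=2$, Lemma \ref{avoid}, with $Y$ the zero section, yields $q$.

Since $\deg R=2g$, we have $H^1(X,R)=0$. So $q$ has a preimage $v$ in \eqref{koszul}. If $v$ vanished at a point of $Z$, then $q$ would lie in $\mathfrak m\cI$ there. In the normalized case $\rho\,\iota\wedge v(0)=q(0)s_F=\rho s_F$.
\end{proof}

\subsection{Removing the zeros}
\begin{proof}[Proof of Proposition \ref{key}]
Let $\Gamma\subset X$ be the complex subspace defined by $q=0$; it need not be reduced. No $q(\zeta)$ vanishes identically, so the projection $\Gamma\to\C$ is finite. Hence $\Gamma$ is a Stein space of dimension $1$, and Theorem B holds on it \cite{GR1}. Such a space has the homotopy type of a graph \cite{Ha}. By the exponential sequence, every holomorphic line bundle on $\Gamma$ is trivial.

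Let $r_0$ be a trivialization of $R|_\Gamma$. The sections $r_0u$ and $v$ of $(\cW\otimes A)|_\Gamma$ have no common zero, and their determinant vanishes on $\Gamma$. They therefore span a line subbundle. In a global frame $e$ of this subbundle,
\[
r_0u=a\,e,\qquad v=b\,e,
\]
where $a,b\in\cO(\Gamma)$ have no common zero. The zeros of $a$ lie in the discrete set $Z$, and near each of them $b$ has a holomorphic logarithm. By Theorem B there is $\ell\in\cO(\Gamma)$ which agrees with these logarithms modulo $a$. Then $\exp(\ell)-b$ is locally divisible by $a$. By Theorem B again,
\[
\exp(\ell)=b+a'a\qquad\text{for some }a'\in\cO(\Gamma).
\]

Consider the sequence $0\to RP^{-1}\xrightarrow{q}R\to R|_\Gamma\to0$. We have $H^1(X,RP^{-1})=0$ by Lemmas \ref{chooseL} and \ref{direct}. So $a'r_0$ extends to a section $r\in H^0(X,R)$. Put
\[
\psi=v+ru\in H^0(X,\cW\otimes A).
\]
On $\Gamma$ we have $\psi=\exp(\ell)e$, which has no zeros. Off $\Gamma$ the determinant of $u$ and $\psi$ in $\cW$ is $q\neq0$. Thus $\psi$ has no zeros at all. In the normalized case $\iota\wedge u(0)=0$, so $\iota\wedge\psi(0)=\iota\wedge v(0)=s_F$.
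\end{proof}

\section{The number of poles}\label{sec:number}

\subsection{Sharp degrees near $\zeta=0$}
Under Serre duality, the class of the extension \eqref{ext} is a nonzero multiple of the functional
\[
\lambda(q)=\int_MQ^*q,\qquad q\in H^0(K^2).
\]
It is nonzero because $\lambda(Q)\neq0$. Let $c\leq g$ be the corank of the bilinear form $\lambda(\alpha\beta)$ on $H^0(K)$. The cohomology sequences of twists of \eqref{ext} show that
\[
h^0(V_0\otimes S)=1+c,
\]
and that, for an effective divisor $E$,
\begin{equation}\label{lift}
\iota\wedge\sigma=s_E\text{ for some }\sigma\in H^0(V_0\otimes S^{-1}(E))
\iff\lambda|_{H^0(K^2(-E))}=0 .
\end{equation}

Call a reduced effective divisor $\tD$ of degree $3g-3$ \emph{admissible} if $H^0(K^2(-\tD))=0$ and if, for every $x\in\tD$, the functional $\lambda$ is nonzero on $H^0(K^2(-\tD+x))$. In this case $K^{-1}(\tD)$ has vanishing $H^0$ and $H^1$. So there is a unique $\sigma\in H^0(V_0\otimes S^{-1}(\tD))$ with $\iota\wedge\sigma=s_{\tD}$. It has no zeros, by \eqref{lift} applied to the divisors $\tD-x$. The kernel of
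\[
H^0(V_0\otimes S)\to H^0(\cO(\tD)),\qquad\tau\mapsto\tau\wedge\sigma,
\]
is therefore $H^0(K(-\tD))=0$. We also need the functional
\[
\mu(\tau)=\int_M\tau\wedge\Phi^*\iota,\qquad\tau\in H^0(V_0\otimes S).
\]
It is nonzero because $\mu(\iota)$ is a nonzero multiple of the area.

\begin{Lem}\label{criterion}
Let $\tD$ be admissible and let $D$ be a reduced effective divisor. Let $H_D$ be the space of all $\tau\in H^0(V_0\otimes S)$ for which $\tau\wedge\sigma$ vanishes on $D$. If $H_D=0$, there is a gauge of type $(D,\tD)$ near $\zeta=0$. Conversely, if such a gauge exists, then $\mu$ vanishes on $H_D$.
\end{Lem}
\begin{proof}
Assume $H_D=0$. Let $\mathcal K\subset V_0\otimes S(D)$ be the sheaf of all $\eta$ for which $\eta\wedge\sigma$ vanishes on $D$. Near a point of $D$, with a coordinate $z$ and a frame $(\sigma,e)$ of $V_0$, it is spanned by $\sigma/z$ and $e$. Its Serre dual in $V_0\otimes S$ is then spanned by $\sigma$ and $ze$. Hence $H^1(\mathcal K)=H_D^*=0$. It follows that $H^1(V_0\otimes S(D))=0$, and that $\eta\wedge\sigma$ takes arbitrary values on $D$ for global sections $\eta$ of $V_0\otimes S(D)$. From
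\[
0\to K^{-1}(\tD)\to V_0\otimes S^{-1}(\tD)\to\cO(\tD)\to0
\]
we see that $H^1(V_0\otimes S^{-1}(\tD))=0$, and that every section of $\cO(\tD)$ has the form $\iota\wedge\eta'$.

By semicontinuity and Lemma \ref{direct}, the spaces $H^0(V_\zeta\otimes S(D))$ and $H^0(V_\zeta\otimes S^{-1}(\tD))$ form holomorphic bundles near $\zeta=0$. The wedge product maps their sum to $H^0(\cO(D+\tD))$. Its differential at $(s_D\iota,\sigma)$ along the fibre is
\[
(\eta,\eta')\mapsto\eta\wedge\sigma+s_D\,\iota\wedge\eta' .
\]
This map is onto: choose $\eta$ to match the values on $D$, and then $\eta'$ to match the remainder. The implicit function theorem gives the gauge.

Conversely, let a gauge be given. Then $\psi_1=s_D\iota+\zeta\eta+\cdots$ and $\psi_2=\sigma+\zeta\eta'+\cdots$ with smooth sections $\eta,\eta'$. The terms of first order give
\[
\dbar^0\eta=s_D\Phi^*\iota,\qquad\eta\wedge\sigma=-s_D\,\iota\wedge\eta' .
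\]
Let $\tau\in H_D$. Near a point of $D$, the $e$-components of both $\tau$ and $\eta$ are smooth multiples of $z$. So $\tau\wedge\eta/s_D$ is a smooth $(1,0)$-form on $M$. Its differential is $\pm\tau\wedge\Phi^*\iota$, and Stokes' theorem gives $\mu(\tau)=0$.
\end{proof}

\begin{The}\label{local}
Let $f\colon M\to S^3$ be a compact oriented immersed minimal surface of genus $g\geq2$.
\begin{enumerate}
\item For general $\tD$ of degree $3g-3$ and general $D$ of degree $1+c$, there is a gauge of type $(D,\tD)$ near $\zeta=0$. The resulting connections have the form \eqref{expansion}, with poles of order at most $2$ at no more than $3g-2+c\leq4g-2$ points.
\item There is no such gauge, for any $D$, if $\tD$ is general of degree less than $3g-3$. There is also none if $\tD$ is general of degree $3g-3$ and $D$ is general of degree less than $1+c$.
\end{enumerate}
\end{The}
\begin{proof}
Consider an $m$-dimensional space of holomorphic sections of a line bundle. Any $k\leq m$ general points impose independent conditions on it. Apply this also to the kernel of a nonzero linear functional. For $k<m$ it follows that some section vanishes at $k$ general points and does not lie in this kernel.

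First take the space $H^0(K^2)$, of dimension $3g-3$, and the functional $\lambda$. We find that a general $\tD$ of degree $3g-3$ is admissible. For general $\tD$ of smaller degree, \eqref{lift} shows that $\iota\wedge\psi_2(0)=s_{\tD}$ has no solution.

Then take the space of all $\tau\wedge\sigma$, of dimension $1+c$, and the functional $\mu$. For general $D$ we have $H_D=0$ if $\deg D=1+c$, and $\mu|_{H_D}\neq0$ if $\deg D<1+c$. Lemmas \ref{criterion} and \ref{form} complete the proof.
\end{proof}

\begin{Cor*}
Let $g=2$. The Weierstrass points can be ordered such that there is a gauge of type $(Q_1+Q_4,\,Q_4+Q_5+Q_6)$ near $\zeta=0$. If $V_0$ is stable, there is one of type $(Q_1,\,Q_4+Q_5+Q_6)$. In both cases the connections have poles of order at most $2$, at four Weierstrass points only.
\end{Cor*}
\begin{proof}
The space $H^0(K^2)$ consists of the binary quadratic forms in the hyperelliptic coordinate. No nonzero element vanishes at three Weierstrass points. Call $\{i,j\}$ bad if $\lambda$ annihilates the element vanishing at $Q_i$ and $Q_j$. If two bad pairs share an index $i$, then $\ker\lambda=H^0(K^2(-Q_i))$, and every bad pair contains $i$. Otherwise the bad pairs are disjoint. In either case some triple contains no bad pair, and we call it $Q_4,Q_5,Q_6$. Then $\tD=Q_4+Q_5+Q_6$ is admissible.

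For $D=Q_1+Q_4$, the space $H_D$ embeds into $H^0(\cO(Q_5+Q_6-Q_1))$. This vanishes because $h^0(\cO(Q_5+Q_6))=1$.

If $c>0$, then $\lambda$ vanishes on $\alpha H^0(K)=H^0(K^2(-x))$ for some $0\neq\alpha\in H^0(K)$ and a zero $x$ of $\alpha$. By \eqref{lift}, the degree $0$ bundle $S(-x)$ then maps nontrivially to $V_0$. So $c=0$ if $V_0$ is stable. In that case $H^0(V_0\otimes S)=\C\iota$, and $H_{Q_1}=0$.
\end{proof}

\subsection{Obstructions at $\zeta=1$}
The triviality of $\nabla^1$ prevents these economical gauges from being global. Case (1) below is the setting of \cite[Theorem 1]{He1}. Case (2) applies to Theorem \ref{local} when $c=0$ and $H^0(S)=0$, for instance to Lawson's surface of genus $2$ \cite{He2}.

\begin{Pro}\label{sym}
There is no gauge of type $(D,\tD)$ over a domain containing $\zeta=1$ in the following cases:
\begin{enumerate}
\item $g=2$, $D+\tD=Q_1+\dots+Q_6$ and $\cO(D)=\cO(\tD)=KS$;
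\item $H^0(S)=0$, $\deg D=1$ and $\tD$ is general.
\end{enumerate}
\end{Pro}
\begin{proof}
Identify $V_1$ with the trivial bundle. In case (1), the components of $\psi_1(1)$ lie in $H^0(K^2)$, and those of $\psi_2(1)$ lie in $H^0(K)$. If $M$ is given by $y^2=\prod_{j=1}^6(z-z_j)$, their determinant is a polynomial in $z$ times $(dz/y)^3$. It vanishes to even order at every Weierstrass point, so it is not $s_Ds_{\tD}$.

In case (2), $H^0(S(D))$ is spanned by a single section $\alpha$, which has $g\geq2$ zeros. It divides $\psi_1(1)$ and hence $s_Ds_{\tD}$. This is impossible if $\tD$ avoids the zeros of $\alpha$.
\end{proof}

Our last result shows that, for every surface, the number $10g$ in Theorem \ref{fuchs} is optimal up to a factor less than $10/3$.

\begin{Pro}
Let $G$ be a general effective divisor of degree $n\geq1$. Let $\xi$ be an $\mathfrak{sl}(2,\C)$-valued meromorphic $1$-form with polar divisor $G$ whose residues have eigenvalues $\pm\frac12$. If $d+\xi$ has monodromy in $\{\pm1\}$, then $n\geq3g+3$. This applies to the value at $\zeta=1$ of any potential with the properties in Theorem \ref{fuchs}(1).
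\end{Pro}
\begin{proof}
Let $d\Psi=\Psi\xi$ and $\det\Psi=1$. The local monodromies are scalar, so no logarithms occur, and $z^{1/2}\Psi$ is holomorphic near each pole. These local matrices, together with $\Psi$ away from $G$, agree up to nowhere vanishing scalar factors. They define a $2\times2$ matrix $\hat\Psi$ of holomorphic sections of a line bundle $N$, and $\det\hat\Psi$ has divisor $G$. Thus $N^2=\cO(G)$ and $\deg N=n/2$.

Since $G$ is reduced, the entries of $\hat\Psi$ are not all multiples of one section. So $h^0(N)\geq2$, and $G$ moves in a linear system. For general $G$ this forces $n>g$. Then $\cO(G)$ and its square roots are general line bundles, whence $h^0(N)=n/2+1-g$.

Fix $N$. The group $\GL(2,\C)\times\GL(2,\C)$ acts on the matrices $\hat\Psi$ from the left and right without changing $G$. Move $\hat\Psi$ within its orbit so that it is scalar and nonzero at some point. Its stabilizer is then the centralizer of the set of its values.

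If this centralizer consists of scalars, the orbit has dimension $7$. Such matrices give a family of divisors of dimension at most $4h^0(N)-7=2n-4g-3$. Otherwise $\hat\Psi=\alpha\cdot1+\beta\cdot C$ with a constant matrix $C$ and $\alpha,\beta\in H^0(N)$. Then $\det\hat\Psi$ is a product of two sections of $N$, and such divisors form a family of dimension at most $2(h^0(N)-1)=n-2g$.

The bundle $N$ depends on $g$ parameters and $G$ on $n$ parameters. Hence $n\leq g+\max\{2n-4g-3,\ n-2g\}$, that is, $n\geq3g+3$.
\end{proof}

\end{document}
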